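# Real and complex entanglement entropies for complex conformal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex conformal field theory describes critical non-Hermitian chains whose central charge $c$ is not real. Numerical work has shown that an entropy built from the right and left ground states measures $c$ on a ring. On open chains this scaling appeared to fail, and the ordinary entanglement entropy gave an unexplained coefficient. Here, we derive scaling laws for these cases. The ordinary entropy is governed by an interface between the theory and its complex conjugate. To second order in the separation of the two fixed points, its coefficient is $\mathrm{Re}\,c+\frac34\,\mathrm{Im}\,c/\mathrm{Im}\,\Delta$, where $\Delta$ is the dimension of the nearly marginal field. For the five-state Potts model this gives $1.164$ with no free parameter, against the published value $1.1633$. We also obtain the Rényi and singular-value entropies, identify the leading open-chain correction and a way to cancel it, and determine which branch of the logarithm makes the complex entropy obey the logarithmic law.

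## I. Introduction

Entanglement allows a quantum critical point to be identified from a single wave function. In a chain described by a unitary conformal field theory (CFT), the entropy of an interval of length $l$ grows as [1]

$$S=\frac c3\log l, \tag{1}$$

where $c$ is the central charge.

The $Q$-state Potts model leads beyond this setting. Its critical and tricritical fixed points collide at $Q=4$ and continue for $Q>4$ as a conjugate pair of complex CFTs [2]. Both members of the pair have been realized in lattice models with complex couplings [3,4].

Shimizu and Kawabata [5] showed with the density matrix renormalization group (DMRG) that Eq. (1) holds with complex $c$ in the periodic five-state chain. They used a non-Hermitian density matrix made of the right and left ground states. Later studies resolved its spectrum [6], applied it to $O(N)$ chains [7], and determined the conformal boundary conditions of the Potts chain [8,9].

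Three questions raised by Ref. [5] have, to our knowledge, remained open.

1. The ordinary entropy of the right ground state gave the coefficient $1.1633$ instead of $\mathrm{Re}\,c=1.13755$. This is the entanglement actually present in the state. The analogous problem was recently solved for free fermions [10], with interacting chains left open.
2. On the open chain, the complex entropy gave $\mathrm{Re}\,c\approx1.4415$, and its imaginary part did not follow the CFT form.
3. The complex entropy depends on a branch of the logarithm, which was fixed by convention.

In this work, we answer these questions analytically. Our central result is that the ordinary entropy obeys Eq. (1) with the universal coefficient

$$c^{\rm R}=\mathrm{Re}\,c+\frac34\,\frac{\mathrm{Im}\,c}{\mathrm{Im}\,\Delta}+O\big((\mathrm{Im}\,\Delta)^4\big). \tag{2}$$

A Hermitian density matrix therefore carries information about the imaginary part of the central charge. We extend Eq. (2) to all Rényi indices and to the singular value decomposition (SVD) entropy. We then show that the complex entropy of an open chain has a slowly decaying correction that is absent on a ring, and that the principal branch eventually replaces Eq. (1) by a power law.

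We build on two established ideas. The first is the effective central charge of a conformal interface [11]. It has been studied perturbatively for line defects [12], for domain walls between unitary theories [13], and for complex defects in free theories [14]. The second is the theory of corrections generated at an entangling point [15,16].

Section II introduces the model and our assumptions. Section III maps each entropy to a ground-state energy. Section IV derives the scaling laws and checks them in a solvable chain. Section V discusses their scope.

## II. Non-Hermitian Potts model

With the usual clock and shift operators $\hat\sigma_i$ and $\hat\tau_i$, the self-dual Hamiltonian of Ref. [4] is

$$\hat H(\lambda)=-\sum_i\sum_{k=1}^{Q-1}\big[(\hat\sigma_i^\dagger\hat\sigma_{i+1})^k+\hat\tau_i^k\big]+\lambda\sum_i\sum_{k,k'=1}^{Q-1}\big\{\hat\tau_i^k+\hat\tau_{i+1}^k,\,(\hat\sigma_i^\dagger\hat\sigma_{i+1})^{k'}\big\}. \tag{3}$$

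It satisfies $\hat H(\lambda)^\dagger=\hat H(\lambda^*)$. For $Q=5$, the points $\lambda_c\approx0.079\pm0.060i$ realize a complex CFT $\mathcal C$ and its conjugate $\bar{\mathcal C}$.

Set $\sqrt Q=2\cosh\pi x$ and $g=1+ix$. The central charge and the dimensions of the two lowest nontrivial $S_Q$ singlets, $\varepsilon$ and $\varepsilon'$, are [2]

$$c=1+\frac{6x^2}{g},\qquad \Delta_\varepsilon=\frac3{2g}-1,\qquad \Delta\equiv\Delta_{\varepsilon'}=\frac4g-2. \tag{4}$$

The field $\varepsilon$ is odd under Kramers–Wannier duality, and $\varepsilon'$ is even. Replacing $x$ by $-x$ exchanges $\mathcal C$ and $\bar{\mathcal C}$. We will use the ratio

$$\gamma\equiv\frac{\mathrm{Im}\,c}{\mathrm{Im}\,\Delta}=\frac32x^2. \tag{5}$$

For $Q=5$, we have $x=0.153174$, $\gamma=0.035194$, and $\Delta_\varepsilon=0.4656-0.2245i$.

With free boundaries, the strip spectrum consists of towers $j=0,1,\dots$ with weights and multiplicities [8,17]

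$$h_j=g\,j(j+1)-j,\qquad D_j=\frac{\sinh(2j+1)\pi x}{\sinh\pi x}.$$

Its partition function $\mathrm{tr}\,e^{-\beta L_0}$ is the value at $g'=g$ of

$$\mathcal Z(\beta;g')=\frac1{P(\beta)}\sum_{j\in\mathbb Z}D_j\,e^{-\beta[g'j(j+1)-j]},\qquad P(\beta)=\prod_{m\ge1}(1-e^{-\beta m}). \tag{6}$$

The terms with $j<0$ subtract null states. We keep $g'$ as an auxiliary variable at fixed $x$. Poisson summation gives

$$\mathcal Z=\frac{e^{\beta(g'-1)^2/4g'}}{P(\beta)}\sqrt{\frac{\pi}{\beta g'}}\,\sum_{r\in\mathbb Z}(-1)^r\,\frac{\sinh[\pi(x+ir)/g']}{\sinh\pi x}\,e^{\pi^2(x+ir)^2/\beta g'}, \tag{7}$$

where $1/P\simeq\sqrt{\beta/2\pi}\,e^{\pi^2/6\beta}$ as $\beta\to0$. For $g'=1+ikx$, the size of each term is set by

$$\mathrm{Re}\,\frac{(x+ir)^2}{1+ikx}=x^2-\frac{(r-kx^2)^2}{1+k^2x^2}. \tag{8}$$

At $g'=g$ and $x^2<1/2$, the term $r=0$ dominates, so $\log\mathcal Z=\pi^2c/6\beta+O(1)$. The term $r=-1$ vanishes. The term $r=1$ has relative size $a_{\rm free}^2\,e^{-2\pi^2\Delta_\varepsilon/\beta}$, with

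$$a_{\rm free}^2=-2\cos(\pi/g)\neq0. \tag{9}$$

Here $a_{\rm free}$ is the amplitude of $\varepsilon$ in the free boundary state, relative to that of the identity.

Our derivations for the Potts chain are field theoretical. We assume that it is tuned to the fixed point, that its ground state is the vacuum of $\mathcal C$ at long distances, and that the replica index can be continued in the usual way. A complex velocity plays no role, since rescaling $\hat H$ does not change its eigenvectors.

## III. Real and complex entanglement entropies

Let $|\psi\rangle$ and $|\psi\rangle\!\rangle$ be the right and left ground states, and divide $L$ sites into an interval A of length $l$ and its complement B. We consider three density matrices [5,18,19], each normalized to unit trace:

$$\hat\rho^{\rm RL}\propto\mathrm{tr}_{\rm B}|\psi\rangle\langle\!\langle\psi|,\qquad \hat\rho^{\rm R}\propto\mathrm{tr}_{\rm B}|\psi\rangle\langle\psi|,\qquad \hat\rho^{\rm SVD}\propto\sqrt{(\hat\rho^{\rm RL})^\dagger\hat\rho^{\rm RL}}. \tag{10}$$

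The Rényi entropies are $S_n=(1-n)^{-1}\log\mathrm{tr}\,\hat\rho^n$, and $S=\lim_{n\to1}S_n$.

The unnormalized trace of $\hat\rho^n$ is a path integral $Z_n$ on an $n$-sheeted surface. After small discs around the entangling points are removed, this surface maps conformally to a cylinder of circumference $2\pi n$. Its length $W$ is [20]

$$W=\begin{cases}2\log X, & X=\frac L\pi\sin\frac{\pi l}L\quad\text{(periodic)},\\[2pt] \log X, & X=\frac{2L}\pi\sin\frac{\pi l}L\quad\text{(open)}.\end{cases} \tag{11}$$

For open chains, A starts at one end, and both ends have the same boundary condition. The images of A and B are lines along the cylinder at angles $\theta=0$ and $\theta=\pi$, modulo $2\pi$.

Let $-f_n$ be the ground-state energy of the ring $0\le\theta<2\pi n$. Then $\log Z_n=Wf_n+O(1)$, apart from local terms proportional to $n$, which cancel in $Z_n/Z_1^n$. Hence

$$S_n=\frac{f_n-nf_1}{1-n}\,W+O(1)\equiv\frac{c_n}{12}\Big(1+\frac1n\Big)W+O(1). \tag{12}$$

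The three density matrices correspond to three different rings.

- **$\hat\rho^{\rm RL}$.** Both $|\psi\rangle$ and $\langle\!\langle\psi|$ are prepared by $\hat H$. The ring is uniformly in $\mathcal C$, so $f_n=c/12n$ and $c_n=c$. This is the law observed in Ref. [5].
- **$\hat\rho^{\rm R}$.** The bra $\langle\psi|$ is prepared by $\hat H^\dagger$. The ring consists of $2n$ arcs of length $\pi$ that alternate between $\mathcal C$ and $\bar{\mathcal C}$.
- **$\hat\rho^{\rm SVD}$.** For even $n$, factors of $\hat\rho^{\rm RL}$ alternate with their adjoints. The ring consists of $n$ alternating arcs of length $2\pi$.

We treat the last two cases together by writing the arc length as $2\pi\nu$, with $\nu=1/2$ for R and $\nu=1$ for SVD.

For small $x$, the two theories are close, and the junction between them is the renormalization-group (RG) interface [21]. The lattice realizes it without further tuning. The inner product in Eq. (10) respects $S_Q$ symmetry and duality, which exclude the spin field and $\varepsilon$ from the interface. The next candidate, $\varepsilon'$, has dimension near $2$ and is irrelevant on a line.

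The ring for $\hat\rho^{\rm R}$ is the same one that defines the effective central charge of a static interface [11]. Thus, to all orders in $x$, *the ordinary entropy of a translation-invariant complex-critical ground state measures the effective central charge of the interface between $\mathcal C$ and $\bar{\mathcal C}$.*

## IV. Complex conformal field theory

### A. Conformal perturbation theory

We obtain $\bar{\mathcal C}$ by adding $u\int\varepsilon'$ to the action of $\mathcal C$, with $\varepsilon'$ unit normalized. Write $\Delta=2-y$, and let $b$ be the three-point coefficient of $\varepsilon'$. The flow $du/d\log L=yu-\pi bu^2$ has a second fixed point, where to leading order [22]

$$u_*=\frac y{\pi b},\qquad \bar\Delta=2+y,\qquad \bar c-c=-\frac{y^3}{b^2}. \tag{13}$$

For a conjugate pair, $y\simeq-i\,\mathrm{Im}\,\Delta$ and $\bar c-c=-2i\,\mathrm{Im}\,c$. Eliminating $b$ gives

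$$\pi^2u_*^2=-2\gamma+O(x^3). \tag{14}$$

The Potts values $y\simeq4ix$ and $b^2\simeq16/3$ reproduce Eq. (5).

On the ring, the coupling alternates between $0$ and $u_*$:

$$u(\theta)=\frac{u_*}2+\frac{2u_*}\pi\sum_{j=1,3,\dots}\frac{\sin k_j\theta}{j},\qquad k_j=\frac j{2\nu}. \tag{15}$$

The first-order shift of $f_n$ vanishes because $\langle\varepsilon'\rangle=0$ on the cylinder. The second-order shift is

$$\delta f_n=\frac{\pi nu_*^2}4\,\chi_n(0)+\frac{2nu_*^2}\pi\sum_{j\ \rm odd}\frac{\chi_n(k_j)}{j^2}, \tag{16}$$

where $\chi_n$ is the Fourier transform of the two-point function,

$$\chi_n(k)=\int_{-\infty}^\infty\! d\tau\int_0^{2\pi n}\!\!d\theta\;\frac{e^{ik\theta}}{\big[2n^2\big(\cosh\frac\tau n-\cos\frac\theta n\big)\big]^\Delta}. \tag{17}$$

The substitution $z=e^{(\tau+i\theta)/n}$ turns Eq. (17) into the complex beta integral

$$n^{2-2\Delta}\int d^2z\,|z|^{\Delta-2}(z/|z|)^{nk}\,|1-z|^{-2\Delta}.$$

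Evaluating it for $0<\Delta<1$ and continuing in $\Delta$, we find

$$\chi_n(k)=\pi n^{2-2\Delta}\,\frac{\Gamma(1-\Delta)}{\Gamma(\Delta)}\left[\frac{\Gamma\big(\frac{nk+\Delta}2\big)}{\Gamma\big(\frac{nk+2-\Delta}2\big)}\right]^2. \tag{18}$$

A different regularization changes $\log Z_n$ only by local terms proportional to $n$.

Since $\chi_n(0)=O(y)$, the first term in Eq. (16) is $O(x^3)$. In the second term, we subtract the infinite-ring limit

$$\chi_\infty(k)=\pi\,\frac{\Gamma(1-\Delta)}{\Gamma(\Delta)}\Big(\frac k2\Big)^{2\Delta-2}.$$

It contains all the ultraviolet divergences. Its contribution to Eq. (16) is proportional to $n$, so it drops out of Eq. (12).

The remainder is finite as $y\to0$. With $z=nk/2$, we have $\Gamma(1-\Delta)\simeq-1/y$ and

$$\left[\frac{\Gamma(z+1-y/2)}{\Gamma(z+y/2)}\right]^2-z^{2-2y}\simeq-yz^2\mathcal D(z),$$

where

$$\mathcal D(z)=2\frac{\Gamma'(z)}{\Gamma(z)}+\frac1z-2\log z=-4\int_0^\infty\frac{t\,dt}{(t^2+z^2)(e^{2\pi t}-1)}. \tag{19}$$

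The last equality is Binet's formula. It follows that $\chi_n(k)-\chi_\infty(k)\to\frac\pi4k^2\,\mathcal D(nk/2)$. Using Eq. (14),

$$\delta f_n=-\frac{\gamma n}{4\pi^2\nu^2}\sum_{j\ \rm odd}\mathcal D\Big(\frac{nj}{4\nu}\Big). \tag{20}$$

This sum converges because $\mathcal D(z)\sim-1/6z^2$. We perform it with

$$\sum_{j\ \rm odd}\frac1{t^2+j^2s^2}=\frac{\pi}{4st}\tanh\frac{\pi t}{2s}$$

and substitute $t=n\omega/2\pi$. The result is

$$\delta f_n=\frac{\gamma n}{2\pi^2\nu}\,I_\nu(n),\qquad I_\nu(n)=\int_0^\infty\frac{\tanh\nu\omega}{e^{n\omega}-1}\,d\omega, \tag{21}$$

which is analytic for $\mathrm{Re}\,n>0$.

The third order follows from symmetry. At a fixed point there are no running logarithms, so perturbation theory gives $c_n$ as a power series in $x$. The exchange $x\to-x$ only rotates the ring by one arc, so $c_n$ is even in $x$. The third-order terms must therefore cancel the odd part of $c$ and leave $\mathrm{Re}\,c$. Inserting Eq. (21) into Eq. (12), we obtain

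$$\boxed{\;c_n=\mathrm{Re}\,c+\kappa_n\gamma+O(x^4),\qquad \kappa_n=\frac{6n^2}{\pi^2\nu}\,\frac{I_\nu(1)-I_\nu(n)}{n^2-1}.\;} \tag{22}$$

Only Eq. (13) and the two-point function entered this calculation. Equation (22) therefore holds for any conjugate pair near a generic collision of fixed points, provided that symmetry excludes relevant and marginal interface perturbations.

### B. Periodic boundary conditions

For the von Neumann entropy, Eq. (22) becomes

$$\kappa_1=\frac3{\pi^2\nu}\int_0^\infty\frac{\omega\tanh\nu\omega}{4\sinh^2(\omega/2)}\,d\omega. \tag{23}$$

The integrand equals $\omega/(2\sinh\omega)$ for $\nu=1/2$, and $\omega/(2\sinh\omega)+\omega/\sinh2\omega$ for $\nu=1$. Since $\int_0^\infty\omega\,d\omega/\sinh\omega=\pi^2/4$,

$$\kappa_1^{\rm R}=\frac34,\qquad \kappa_1^{\rm SVD}=\frac9{16}. \tag{24}$$

This establishes Eq. (2).

For other Rényi indices, elementary integration gives $I_{1/2}(1)=\log2$, $I_{1/2}(2)=\log2-\frac12$, and $I_{1/2}(\frac12)=\log2+\frac\pi2$. Hence

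$$\kappa^{\rm R}_{1/2}=\frac2\pi,\qquad \kappa^{\rm R}_2=\frac8{\pi^2},\qquad \kappa_\infty^{\rm R}=\frac{12\log2}{\pi^2}. \tag{25}$$

Because these differ, no single central charge describes the ordinary Rényi entropies.

**Table I.** Logarithmic coefficients for $Q=5$. The last column quotes the periodic DMRG results of Ref. [5] for $L=24$ and bond dimension $400$. The entropy $S_{\rm abs}$ is treated in Sec. IV D.

| Entropy | Coefficient | Value | Ref. [5] |
|---|---|---|---|
| $\hat\rho^{\rm RL}$ | $c$ | $1.13755-0.02107i$ | $1.1384-0.0206i$ |
| $S_{\rm abs}$ | Eq. (31) | $1.13439-0.02059i$ | |
| $\hat\rho^{\rm R}$, $n=1$ | $\mathrm{Re}\,c+3\gamma/4$ | $\mathbf{1.164}$ | $\mathbf{1.1633}$ |
| $\hat\rho^{\rm R}$, $n=1/2$ | $\mathrm{Re}\,c+2\gamma/\pi$ | $1.160$ | |
| $\hat\rho^{\rm R}$, $n=2$ | $\mathrm{Re}\,c+8\gamma/\pi^2$ | $1.166$ | |
| $\hat\rho^{\rm SVD}$, $n=1$ | $\mathrm{Re}\,c+9\gamma/16$ | $1.157$ | $1.1431$ (unconverged) |

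Table I compares these results with the published data. For $\hat\rho^{\rm R}$, the predicted excess over $\mathrm{Re}\,c$ is $0.0264$, and the measured excess is $0.0258$. The difference is below both the natural size $\gamma^2\approx10^{-3}$ of the omitted order and the error of the $\hat\rho^{\rm RL}$ fit at the same $L$.

The SVD data do not yet test our prediction. They move from $1.1283$ to $1.1431$ when the bond dimension increases from $300$ to $400$ [5].

### C. Open boundary conditions

Equation (12) already gives the leading open-chain law $S\simeq(c_1/6)\log X$ for each density matrix. To understand why Ref. [5] did not observe it for $\hat\rho^{\rm RL}$, we need the first correction. We follow the method of Ref. [15].

Each end of the cylinder prepares a state of the ring. A bulk field $O$ corresponds to an eigenstate with excitation energy $\Delta_O/n$. The lattice entanglement cut is $S_Q$ invariant, but it is not self-dual, since it distinguishes bonds from sites. The lowest excitation that it creates is therefore $\varepsilon$. Let $B_n$ be this amplitude relative to that of the vacuum.

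A periodic chain has a cut at each end of the cylinder. An open chain has a cut at one end and the physical boundary, with amplitude $a_{\rm b}$, at the other. Thus,

$$\mathrm{tr}\,(\hat\rho^{\rm RL})^n\propto e^{-\frac c{12}(n-\frac1n)W}\times\begin{cases}1+B_n^2\,X^{-2\Delta_\varepsilon/n}+\cdots&\text{(periodic)},\\[2pt] 1+B_n\,a_{\rm b}\,X^{-\Delta_\varepsilon/n}+\cdots&\text{(open)}.\end{cases} \tag{26}$$

At $n=1$, the left-hand side equals one for every $l$ and $L$, which forces $B_1=0$. The entropy is minus the logarithmic derivative with respect to $n$ at that point.

In the periodic case, the correction has a double zero at $n=1$ and disappears from $S$. In the open case, it has a simple zero and survives:

$$S=\frac c6\log X+s_{\rm b}+A_{\rm b}X^{-\Delta_\varepsilon}+O(1/L),\qquad A_{\rm b}=-a_{\rm b}\,\partial_nB_n\big|_{n=1}. \tag{27}$$

Here $l/L$ is fixed and $s_{\rm b}$ is a constant. The $O(1/L)$ term comes from the boundary stress tensor, which is the leading symmetric perturbation of the free and fixed boundaries.

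By Eq. (9), $a_{\rm free}\neq0$. No symmetry makes the nonuniversal factor $\partial_nB_n$ vanish. Its counterpart is nonzero in Hermitian XXZ chains, which show the same contrast between periodic and open boundaries [16].

A fit to the central points of the chain, as used in Ref. [5], measures $6\,dS/d\log X$. It therefore returns

$$c_{\rm fit}(L)=c-6A_{\rm b}\Delta_\varepsilon\Big(\frac{2L}\pi\Big)^{-\Delta_\varepsilon}+O(1/L). \tag{28}$$

At $L=20$, the second term has modulus $0.95\,|A_{\rm b}|$. An amplitude of about $0.3$ thus produces a discrepancy of the reported size. The correction is complex and is then more than ten times $|\mathrm{Im}\,c|$, so it can completely mask the imaginary part of the logarithm. No skin effect is needed.

We have not computed $A_{\rm b}$, but Eq. (28) makes a prediction that is independent of it. Asymptotically, each doubling of $L$ multiplies $c_{\rm fit}-c$ by

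$$2^{-\Delta_\varepsilon}=0.724\,e^{0.156i}.$$

The fitted value spirals toward $c$, and thousands of sites would be needed to resolve $\mathrm{Im}\,c$ directly.

Duality removes this obstacle. It exchanges free and fixed boundaries [8,9] and reverses the sign of $\varepsilon$, so $a_{\rm fixed}=-a_{\rm free}$. The amplitude $B_n$ belongs to the bulk cut and is the same for both chains. Consequently,

$$\frac{S_{\rm free}+S_{\rm fixed}}2=\frac c6\log X+\text{const}+O(1/L). \tag{29}$$

The average obeys the complex logarithmic law with an error of order $L^{-1}$ instead of $L^{-0.466}$.

### D. Other definitions of entanglement entropy

For complex eigenvalues $p$, the sum $-\sum p\log p$ depends on the branch. Reference [5] used the principal branch, which defines $S_{\rm pr}$. It also considered $S_{\rm abs}=-\sum p\log|p|$ [23].

We evaluate both for the conformal entanglement spectrum [20]

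$$\hat\rho^{\rm RL}=\frac{e^{-\beta L_0}}{\mathcal Z(\beta;g)},\qquad \beta=\frac{2\pi^2}W,$$

with real $W$ and $x^2<1/2$. The low levels of this spectrum were observed in Ref. [6]. The results of this subsection concern this ideal spectrum and are not perturbative in $x$.

Since $h_j=j^2+ix\,j(j+1)$, all eigenvalues in tower $j$ share the phase

$$\varphi_j=-\beta x\,j(j+1)-\mathrm{Im}\log\mathcal Z, \tag{30}$$

where $\log\mathcal Z$ is continued from large $\beta$. With this continuous branch,

$$S=(1-\beta\partial_\beta)\log\mathcal Z=\frac c6W+O(1),$$

in agreement with Eq. (12).

Next, $S_{\rm abs}=S+i\sum p\,\varphi$. The $r=0$ term of Eq. (7) gives

$$\sum p\,\varphi=x\,\partial_{g'}\log\mathcal Z-\mathrm{Im}\log\mathcal Z=\frac{Wx^3}2\Big(\frac1{|g|^2}-\frac1{g^2}\Big)+O(1).$$

Hence $S_{\rm abs}=c_{\rm abs}W/6+O(1)$, with

$$c_{\rm abs}=1+\frac{c-1}{1+x^2}\neq c. \tag{31}$$

Finally,

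$$S_{\rm pr}=S_{\rm abs}+\sum|p|\,F(\varphi),$$

where $F$ is the periodic extension of $-i\varphi e^{i\varphi}$ from $(-\pi,\pi]$. This function is bounded, is piecewise continuous, and has mean $1$. The Fourier moments of the phases are

$$\Big|\sum|p|\,e^{ik\varphi}\Big|=\left|\frac{\mathcal Z(\beta;1+ikx)}{\mathcal Z(\beta;g)}\right|,\qquad k\in\mathbb Z. \tag{32}$$

By Eq. (8), each moment with $k\neq0$ is exponentially smaller in $W$ than the moment $k=0$, unless $kx^2$ is an integer.

This exception never occurs for integer $Q>4$. If $x^2$ were rational, $-ix$ would be algebraic and irrational. The Gelfond–Schneider theorem would then make $(-1)^{-ix}=e^{\pi x}$ transcendental. But $e^{\pi x}=(\sqrt Q+\sqrt{Q-4})/2$ is algebraic.

By Weyl's criterion, the phases weighted by $|p|$ become uniformly distributed, so $F$ can be replaced by its mean. Equations (7) and (8) then give, for the periodic chain,

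$$S_{\rm pr}\simeq\sum|p|\simeq\text{const}\times X^{x^4/(1+x^2)},\qquad X\to\infty. \tag{33}$$

The principal-branch entropy is asymptotically real and grows as a power. Of the three definitions, only the continuous branch gives Eq. (1) with the central charge $c$.

For $Q=5$, the exponent is only $5.4\times10^{-4}$. The spread of the phases is about $x^2\sqrt W$, which is far below $\pi$ at accessible sizes. The numerical results of Ref. [5] for $S_{\rm pr}$ are therefore unaffected.

### E. Comparison with $c=1$ conformal field theory

We check Eq. (21) in a lattice model that requires neither replicas nor perturbation theory:

$$\hat H=\frac12\sum_i\Big[\frac{\hat p_i^2}K+K(\hat q_{i+1}-\hat q_i)^2+Km^2\hat q_i^2\Big],\qquad K=e^{i\delta},\quad|\delta|<\frac\pi2. \tag{34}$$

Its ground state is $\psi\propto\exp(-Kq^T\Omega q/2)$, with $\Omega$ real, positive, and independent of $K$.

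Real linear changes of coordinates within A and within B reduce the diagonal blocks of $\Omega$ to identities and make the off-diagonal block diagonal. After a rescaling, $\psi$ factorizes into Mehler kernels

$$M_s(q,q')=\exp\Big[-K\,\frac{(q^2+q'^2)\cosh s-2qq'}{2\sinh s}\Big] \tag{35}$$

with $s=\omega_\mu/2$. Here $\omega_\mu$ are the single-particle entanglement energies of the Hermitian chain, $K=1$. Since $M_sM_s\propto M_{2s}$, the matrix $\hat\rho^{\rm RL}$ factorizes into kernels with $s=\omega_\mu$.

One Gaussian integral shows that $M_sM_s^\dagger$ is, up to conjugation by a phase, a real Mehler kernel. Its parameter $2s'$ satisfies

$$\cosh2s'=2\cos^2\!\delta\,\cosh^2s-\cos2\delta.$$

The singular values of $M_s$ are thus proportional to $1,e^{-s'},e^{-2s'},\dots$, with $\sinh s'=\cos\delta\,\sinh s$. For any $L$ and $l$, both $\hat\rho^{\rm R}$ and $\hat\rho^{\rm SVD}$ are therefore thermal oscillator states, with energies $\omega'_\mu$ given exactly by

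$$\sinh\nu\omega'_\mu=\cos\delta\,\sinh\nu\omega_\mu. \tag{36}$$

Near criticality, the $\omega_\mu$ have uniform density $W/2\pi^2$, where $W=\log(1/m)$ for a half chain [24]. Hence

$$f_n=-\frac1{2\pi^2}\int_0^\infty\log\big(1-e^{-n\omega'}\big)\,d\omega.$$

Expanding $\omega'\simeq\omega-(\delta^2/2\nu)\tanh\nu\omega$ reproduces Eq. (21) for every real $n>0$ and both values of $\nu$, with $\gamma=\delta^2/2$.

This value of $\gamma$ can be fixed independently. The action is $\frac K2\int(\partial q)^2$, and at $K=1$ the unit-normalized marginal field is $\pi(\partial q)^2$. The jump from $K$ to $K^*$ is then $u_*\simeq-i\delta/\pi$, and Eq. (14) gives $\gamma=\delta^2/2$.

The solvable chain thus confirms the normalization, the subtraction, and the continuation in $n$ used in Sec. IV A. For $\nu=1/2$, its coefficient is the interface result of Ref. [11] continued to the transmission amplitude $1/\cos\delta>1$.

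## V. Discussion

We have extended the logarithmic law of complex CFT from one non-Hermitian density matrix on a ring to the ordinary and SVD entropies and to open chains. The real entropies have universal coefficients of their own, determined to second order by $\mathrm{Re}\,c$ and $\mathrm{Im}\,c/\mathrm{Im}\,\Delta$. The published value for the five-state Potts ground state agrees with Eq. (2) to better than $10^{-3}$.

The sign of the effect reflects the complex nature of the fixed points. For an RG interface between unitary theories, $u_*$ is real, and Eq. (21) lowers the effective central charge, as the unitarity bound requires [25]. Between conjugate fixed points, $u_*$ is imaginary at leading order, and the entanglement is enhanced.

Our results for the Potts chain rest on its conformal description and are not lattice proofs. Equation (22) leaves the $O(x^4)$ term undetermined, and the amplitude in Eq. (27) is nonuniversal. The Rényi and SVD coefficients, the spiral in Eq. (28), and the cancellation in Eq. (29) are predictions that existing DMRG methods can test. A natural next step is to evaluate the interface coefficient beyond second order, which would be useful for the $O(N)$ chains [7], where the two fixed points lie farther apart.
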